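\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\vphi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\tq}{\tilde q}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\begin{document}
\title{Classification of Ding--Iohara algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's current realization of a quantum affine algebra remains a Hopf algebra when its structure functions are replaced by arbitrary ones. Under a genericity hypothesis, we determine all rational structure functions for which this algebra has a nontrivial finite dimensional representation. They are those of the quantum affine algebras and superalgebras, together with exactly two further one-parameter families. These have ranks two and four, and they are attached to the Brown algebra in characteristic three and to the Weisfeiler--Kac algebra in characteristic two.
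\end{abstract}
\maketitle

\section{Introduction.}

Drinfeld \cite{Dr} described the quantum affine algebras by currents, whose relations are governed by certain rational functions $g_{ij}(z)$. Ding and Iohara \cite{DI} saw that the Hopf algebra structure of this realization uses only the identity $g_{ij}(z)g_{ji}(z^{-1})=1$. They obtained a Hopf algebra from every solution of this identity, and they asked for its representation theory.

Their algebras now appear in many places, among them the quantum toroidal $\mathfrak{gl}_1$ algebra \cite{M} and the quiver Yangians \cite{LY}. For arbitrary rational structure functions there is a shuffle realization \cite{FO,E,N1}, and simple highest weight modules can be described in terms of it \cite{N2}. The most useful feature of the quantum affine algebras, however, is that they have finite dimensional representations. It is natural to ask which structure functions share this feature, and whether any new ones do.

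Without the spectral parameter, the corresponding question leads to the Nichols algebras of diagonal type with a finite root system. Rosso \cite{R} showed that for generic positive parameters only the usual quantum groups occur, and Heckenberger \cite{H1} gave the full classification. With the spectral parameter, one starts from a matrix of rational functions of arbitrary degrees instead of a matrix of numbers. To our knowledge, finite dimensional representations have so far been studied only for structure functions chosen in advance from a Lie algebra or superalgebra; see \cite{CP,XZ,DM}.

In this paper, we will answer the question for generic structure functions. We will show that one nontrivial finite dimensional representation forces $g_{ij}$ to have degree at most one, with a single exception of degree two, and that it determines all the zeros and poles. The resulting list contains the quantum affine algebras and superalgebras. It also contains two families which come from no complex Lie superalgebra. Their zero modes give the quantum groups of types $\mathfrak{br}(2)$ and $\mathfrak{wk}(4)$ \cite{Ya,AYY,AA}. Their affinizations, for which we will construct modules of dimensions $11$ and $35$, appear to be new.

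The idea is that any surplus zero of a structure function produces a nonzero operator which commutes with all the lowering zero modes. Such an operator is a lowest weight vector in a finite dimensional module, and we will choose it so that its weight makes this impossible. We use Heckenberger's classification, and the language of shuffle algebras and wheels from \cite{FO,E,N1}. The modules are built by a residue construction of the kind used in \cite{Yo,LY}. For Lie superalgebras we claim no novelty for their existence (compare \cite{XZ,DM}); we include them so that the theorem is complete.

\section{}

Let $I$ be a finite set. Let $g=(g_{ij}(z))_{i,j\in I}$ be rational functions, finite and nonzero at $0$ and $\infty$, with $g_{ij}(z)g_{ji}(z^{-1})=1$. We assume that they are not all constant, and that the graph joining $i$ and $j$ whenever $g_{ij}$ is nonconstant is connected. Let $\delta(z)=\sum_{n\in\nz}z^n$.

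\begin{defn}
The algebra $U(g)$ is generated by the coefficients of
\[
x_i^\pm(z)=\sum_{n\in\nz}x^\pm_{i,n}z^{-n},\qquad
\vphi_i(z)=\sum_{n\le0}\vphi_{i,n}z^{-n},\qquad
\psi_i(z)=\sum_{n\ge0}\psi_{i,n}z^{-n},
\]
with $K_i=\vphi_{i,0}$ and $L_i=\psi_{i,0}$ invertible. All the $\vphi_{i,n},\psi_{j,m}$ commute, and
\begin{align*}
&\vphi_i(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\vphi_i(z)\quad\text{(expanded at $z=0$)},\\
&\psi_i(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\psi_i(z)\quad\text{(expanded at $z=\infty$)},\\
&[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\delta(z/w)\,(\vphi_i(z)-\psi_i(z)).
\end{align*}
Modules are graded by $\nz^I=\bigoplus\nz\al_i$, with $x_i^\pm$ of degree $\pm\al_i$. We say that $g$ is of \emph{finite type} if $U(g)$ has a finite dimensional simple module of dimension greater than one.
\end{defn}

This is the algebra of \cite{DI} at $c=0$, for an arbitrary index set and with $x_i^-$ rescaled. We have omitted the quadratic and cubic relations, since they hold automatically on these simple modules (see Lemma \ref{symbol} and the remark after it).

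We call $g$ and $(\sigma_{ij}\,g_{ij}(zt_i/t_j))$ \emph{equivalent} if $t_i,\sigma_{ij}\in\nc^\times$, $\sigma_{ii}=1$ and $\sigma_{ij}\sigma_{ji}=1$. Rescaling the spectral parameters and twisting by a bicharacter of $\nz^I$ identifies their modules. Put
\[
q_{ij}=g_{ij}(0),\qquad \tq_{ij}=q_{ij}q_{ji}=\frac{\text{product of the zeros of }g_{ij}}{\text{product of the poles of }g_{ij}}.
\]
Let $\chi$ be the bicharacter with $\chi(\al_i,\al_j)=q_{ij}$, and write $q_\beta=\chi(\beta,\beta)$ and $\pr\beta\gamma=\chi(\beta,\gamma)\chi(\gamma,\beta)$. The \emph{diagram} of $g$ has vertices $i$ labelled by $q_{ii}$, and an edge labelled by $\tq_{ij}$ whenever $i\neq j$ and $\tq_{ij}\ne1$. A number is \emph{generic} if it is not a root of unity. A vertex or an edge is generic if its label is, and a root $\gamma$ is generic if $q_\gamma$ is.

We now give a list of symmetric matrices $b$. In the first two items and in rows 1--10, the entries are in units of $\hbar$, where $e^\hbar$ is generic.

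\begin{itemize}
\item The Gram matrices of the simple roots of $G_2,F_4,E_6,E_7,E_8$.
\item The classical series. Take signs $s_1,\dots,s_N$ and the form $(\epsilon_i,\epsilon_j)=s_i\delta_{ij}$. Then $b$ is the Gram matrix of the $\epsilon_i-\epsilon_{i+1}$ $(i<N)$, either alone (series A) or followed by $\epsilon_N$ (series B), by $2\epsilon_N$ (series C, $N\ge2$), or by $\epsilon_{N-1}+\epsilon_N$ (series D, $N\ge3$). In series B the last vertex may carry a star.
\item The following sixteen matrices.
\end{itemize}
\[
\begin{array}{r|l|l|l}
&\text{type}&b_{11},b_{22},\dots&\text{nonzero }b_{ij},\ i<j\\ \hline
1&G(3)&0,2,6&b_{12}=-1,\ b_{23}=-3\\
2&&0,0,6&b_{12}=1,\ b_{23}=-3\\
3&&2,0,0&b_{12}=-1,\ b_{13}=-2,\ b_{23}=3\\
4&&6,0,-2^*&b_{12}=-3,\ b_{23}=2\\ \hline
5&F(4)&0,2,4,4&b_{12}=-1,\ b_{23}=b_{34}=-2\\
6&&0,0,4,4&b_{12}=1,\ b_{23}=b_{34}=-2\\
7&&2,0,0,4&b_{12}=b_{13}=-1,\ b_{23}=2,\ b_{34}=-2\\
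8&&0,4,0,0&b_{13}=1,\ b_{14}=-3,\ b_{23}=-2,\ b_{34}=2\\
9&&4,4,0,-6&b_{12}=b_{23}=-2,\ b_{34}=3\\
10&&4,2,0,-6&b_{12}=-2,\ b_{23}=-1,\ b_{34}=3\\ \hline
11&D(2,1;\al)&2\la,0,2\mu&b_{12}=-\la,\ b_{23}=-\mu\\
12&&0,0,0&b_{12}=\nu,\ b_{13}=\mu,\ b_{23}=\la\\ \hline
13&\mathfrak{br}(2)&\tau,2\la&b_{12}=-\la\\ \hline
14&\mathfrak{wk}(4)&2\la,2\la,0,2\mu&b_{12}=b_{23}=-\la,\ b_{34}=-\mu\\
15&&2\la,0,0,0&b_{12}=-\la,\ b_{23}=\la,\ b_{24}=\nu,\ b_{34}=\mu\\
16&&2\la,0,0,2\mu&b_{12}=-\la,\ b_{23}=-\nu,\ b_{34}=-\mu
\end{array}
\]
Here $\la+\mu+\nu=0$. In rows 11 and 12 the numbers $e^{2\la},e^{2\mu},e^{2\nu}$ differ from $1$, and at least one is generic. In rows 13--16, $e^\la$ is generic, $e^\tau=\omega$ is a primitive cube root of unity, and $e^{2\nu}=-1$.

\begin{defn}
For $b$ in the list put $q_{ij}=e^{b_{ij}}$, except that $q_{ii}=-1$ if $b_{ii}=0$, and $q_{ii}=-e^{b_{ii}}$ if $i$ is starred. The \emph{standard} structure functions $g^b$ are
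\begin{equation}\label{std}
g_{ij}(z)=\frac{q_{ij}-z}{1-q_{ij}z},
\end{equation}
except that at a starred vertex, with $q=q_{ii}$,
\begin{equation}\label{star}
g_{ii}(z)=\frac{(q^2-z)(1+qz)}{(1-q^2z)(q+z)}.
\end{equation}
\end{defn}

\begin{thm}\label{main}
Assume that one of the following holds.
\begin{itemize}
\item[(a)] The zeros of the $g_{ij}$ generate a torsion free subgroup of $\nc^\times$.
\item[(b)] The diagram of $g$ is connected and has a generic label.
\end{itemize}
Then $g$ is of finite type if and only if it is equivalent to $g^b$ for some $b$ in the list.
\end{thm}

For a simple Lie algebra, \eqref{std} gives Drinfeld's functions. The value $q_{ii}=-1$ gives $g_{ii}=-1$, which is an isotropic odd vertex with its parity absorbed into $\vphi_i$ and $\psi_i$. The function \eqref{star} is that of $A_2^{(2)}$, or equally, after $q\mapsto-q$, of $\mathfrak{osp}(1|2)^{(1)}$. Thus everything outside rows 13--16 belongs to a quantum affine algebra or superalgebra, and under (a) rows 13--16 cannot occur.

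We first prove necessity. Until Example \ref{modules}, $V$ is a finite dimensional simple $U(g)$-module with $\dim V>1$. It is generated by the $x^-_{i,n}$ from a highest weight vector.

\begin{lemma}\label{nonzero}
For every $j$, the current $x_j^+$ is nonzero on $V$, and $g_{jj}\neq1$. If $\pr{\al_j}{\al_l}\neq1$ for some $l$, then every mode $x^+_{j,n}$ is nonzero on $V$.
\end{lemma}

\begin{proof}
Some $x_i^+$ is nonzero. If $g_{ji}$ is nonconstant, a coefficient $h$ of $\log(K_j^{-1}\vphi_j(z))$ satisfies $[h,x^+_{i,n}]=c\,x^+_{i,n-m}$ for all $n$, with $c\ne0$ and $m>0$. So $h$ is not nilpotent. Hence $\vphi_{j,-r}=[x^+_{j,-r},x^-_{j,0}]$ is not nilpotent for some $r>0$, and $x_j^+\ne0$. By connectedness this applies to every $j$. If $g_{jj}=1$, this commutator commutes with $x^-_{j,0}$, so it is nilpotent by Jacobson's lemma, a contradiction.

If $x^+_{j,n}=0$, then $K_j-L_j=[x^+_{j,n},x^-_{j,-n}]=0$. But conjugation by $K_jL_j^{-1}$ multiplies $x_l^+\neq0$ by $\pr{\al_j}{\al_l}$.
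\end{proof}

\begin{lemma}\label{degenerate}
If $q_{ii}=\pm1$, then $g_{ii}=-1$. If $i\ne j$, $q_{ii}=q_{jj}=-1$ and $\tq_{ij}=1$, then $g_{ij}$ is constant.
\end{lemma}

\begin{proof}
We prove that $g_{ij}$ is constant in both cases, the first being $j=i$. In the second case we may use the first, so $g_{ii}=g_{jj}=-1$, and we may twist so that $q_{ij}=q_{ji}=-1$.

Let $\eta=q_{ii}$, and let $\Pi$ be a grading operator with $\Pi x_a^\pm=\eta x_a^\pm\Pi$ for $a\in\{i,j\}$. For such $a$ put
\[
x_{a,n}=x^+_{a,n},\qquad y_{a,n}=x^-_{a,n}\Pi,\qquad \Phi_{a,n}=(\vphi_{a,n}-\psi_{a,n})\Pi .
\]
Regard $x$ and $y$ as odd if $\eta=-1$. In terms of supercommutators, $[x_{a,r},y_{a',s}]=\delta_{aa'}\Phi_{a,r+s}$. In the algebra generated by these operators and by the $K_a\Pi$, the latter are central.

Suppose that $g_{ij}$ is nonconstant. Let $m$ and $m'$ be the orders of vanishing of $g_{ij}-\eta$ at $0$ and at $\infty$. Then $\Phi_{i,n}$ is central for $-m<n<m'$, and $\Phi_{j,n}$ is central for $-m'<n<m$. Up to invertible central factors,
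\[
[\Phi_{i,-m},x_{j,n}]=x_{j,n-m},\qquad[\Phi_{j,-m'},x_{i,n}]=x_{i,n-m'}.
\]
Fix $r$, and let $D_1,D_2,D_3,D_4$ be $\ad$ of $y_{j,-r}$, $x_{i,0}$, $y_{i,m'-m}$, $x_{j,r+m-m'}$. Up to such factors, they successively send
\[
x_{j,r-m'}\mapsto\Phi_{j,-m'}\mapsto x_{i,-m'}\mapsto\Phi_{i,-m}\mapsto x_{j,r-m'} .
\]
Both $D_1$ and $D_3$ supercommute with $D_2$ and $D_4$, because the brackets of the corresponding elements are central. So $(D_4D_3D_2D_1)^k=\pm(D_4D_2)^k(D_3D_1)^k$, which vanishes for large $k$ by the grading. Hence $x_{j,r-m'}=0$ for all $r$, contrary to Lemma \ref{nonzero}. The same lemma excludes $g_{ii}=1$.
\end{proof}

\noindent{\bf Zero modes.}
The operators $E_i=x^+_{i,0}$, $F_i=x^-_{i,0}$, $K_i$, $L_i$ satisfy
\[
K_iE_jK_i^{-1}=q_{ij}E_j,\qquad L_iE_jL_i^{-1}=q_{ji}^{-1}E_j,\qquad[E_i,F_j]=\delta_{ij}(K_i-L_i),
\]
and the inverse conjugation relations hold for $F_j$. These relations define a Hopf algebra $\tilde U(\chi)$, with $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=1\otimes F_i+F_i\otimes L_i$. Its finite dimensional simple graded modules factor through the double $U(\chi)$ of the Nichols algebra. We use two results of Heckenberger.

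\begin{itemize}
\item[(H1)] \cite{H2} Suppose that $q_{ii}$ is a root of unity other than $1$, or that every $\tq_{ij}$, $j\neq i$, is a nonpositive power of $q_{ii}$. Then the reflection of $\chi$ at $i$ is defined, and there is a Lusztig isomorphism from $U(\chi)$ to the double of the reflected bicharacter. If the root system is finite, these isomorphisms give, for each positive root $\gamma$, elements $E_\gamma\in U^+(\chi)_\gamma$ and $F_\gamma\in U^-(\chi)_{-\gamma}$ with $[E_\gamma,F_\gamma]=K_\gamma-L_\gamma$.
\item[(H2)] \cite{H1} (see also \cite{AYY}) Suppose that the diagram is connected and has a generic label, that all iterated reflections are defined, and that they produce finitely many roots. Then the diagram is that of some $g^b$.
\end{itemize}

\begin{lemma}\label{zero}
{\rm(1)} Let $u\ne0$ be a polynomial of degree $\beta$ in the $x^+_{i,n}$, acting on $V$, which commutes with all the $F_j$. Let $\gamma$ be a generic simple root or, if the root system is finite, any generic positive root. Then $\pr\beta\gamma$ is a nonpositive power of $q_\gamma$.

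{\rm(2)} Under {\rm(b)}, the root system is finite and the diagram of $g$ is that of some $g^b$.
\end{lemma}

\begin{proof}
(1) In the adjoint action of $\tilde U(\chi)$ on $\operatorname{End}V$ we have $\ad F_j(u)=[F_j,u]L_j^{-1}=0$. So $u$ generates a finite dimensional lowest weight module. Let $\bar u$ be its image in the simple quotient. Then $F_\gamma\bar u=0$, and $K_\gamma L_\gamma^{-1}$ acts on $\bar u$ by $\pr\beta\gamma$. The vector $F_\gamma E_\gamma^n\bar u$ is a nonzero multiple of $(\pr\beta\gamma-q_\gamma^{1-n})E_\gamma^{n-1}\bar u$. Take the least $n$ with $E_\gamma^n\bar u=0$.

(2) We may assume $|I|\geq2$. Some $K_iL_i^{-1}$ has two different eigenvalues on $V$, whereas $K_i=L_i$ on a one dimensional module. So $V$ has a composition factor $M$ over $\tilde U(\chi)$ with $\dim M>1$.

If $K_j=L_j$ on $M$, then $E_l=0$ for each neighbour $l$ of $j$, and hence $K_l=L_l$. By connectedness all the $E_l$ would vanish, which is impossible. So $K_j\neq L_j$ and $E_j\neq0$ on $M$ for all $j$. Moreover $q_{jj}\neq1$, since otherwise the diagonalizable operator $K_j-L_j$ would be nilpotent by Jacobson's lemma. If $q_{jj}$ is generic, the argument of (1), applied to $E_l$ and the vertex $j$ alone, shows that $\tq_{jl}$ is a nonpositive power of $q_{jj}$.

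Thus all reflections of $\chi$ are defined. By (H1), $M$ is a simple module for each reflected double, whose diagram is again connected, and the argument repeats. Every root is then the degree of a nonzero operator on $M$. So there are finitely many roots, and (H2) applies.
\end{proof}

\noindent{\bf Symbols.}
Let $\zeta_{ij}(z,w)=\prod(z-aw)$, the product over the zeros $a$ of $g_{ij}$ with multiplicity. Let $\rho_{ii}=\zeta_{ii}/(z-w)$ if $g_{ii}(1)=-1$. In all other cases let $\rho_{ij}$ be a constant multiple of $\zeta_{ij}$. We choose the constants so that $g_{ij}(z/w)=\rho_{ij}(z,w)/\rho_{ji}(w,z)$. Put
\[
d_{ij}=\deg\rho_{ij},\qquad d_j(\beta)=\sum_id_{ij}\,(\beta-\al_j)_i .
\]
For $i\ne j$, $d_{ij}$ is the degree of $g_{ij}$.

To $\beta=\sum\beta_i\al_i$ attach variables $z_1,\dots,z_n$, of which $\beta_i$ have colour $i$. The part of degree $\beta$ of the free algebra on the $x^+_{i,r}$ is spanned by the constant terms of the series $p(z_1,\dots,z_n)x^+_{i_1}(z_1)\cdots x^+_{i_n}(z_n)$, where $p$ is a Laurent polynomial. The \emph{symbol} of such an element is the Laurent polynomial
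\[
\operatorname{Sym}\Big(p\prod_{a<b}\rho_{i_ai_b}(z_a,z_b)\Big),
\]
where Sym sums over the permutations of variables of equal colour.

For a total order $\sigma$ on the variables let $Z_\sigma=\prod_{a<_\sigma b}\zeta_{i_ai_b}(z_a,z_b)$. Let $J_\beta$ be the ideal of the Laurent polynomial ring generated by the $Z_\sigma$. At a point of $(\nc^\times)^n$ draw an arrow $z_a\to z_b$ if $\zeta_{i_ai_b}(z_a,z_b)=0$, and call an oriented cycle a \emph{wheel}. A wheel has length at least three.

\begin{lemma}\label{symbol}
{\rm(1)} Let $u$ have degree $\beta$ and symbol $P$. Then
\begin{equation}\label{comm}
[u,x_j^-(y)]=u^0(y)\vphi_j(y)-u^\infty(y)\psi_j(y).
\end{equation}
Here $u^0$ and $u^\infty$ are Laurent series in $y$ and in $y^{-1}$ with coefficients in the free algebra. Their symbols are the expansions at $y=0$ and $y=\infty$ of $P(z,y)/\prod_b\rho_{i_bj}(z_b,y)$, where $y$ is one of the variables of colour $j$ and $z_b$ runs over the other variables.

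{\rm(2)} An element with symbol zero acts by zero on $V$.

{\rm(3)} Every symmetric $Q\in J_\beta$ is a symbol.

{\rm(4)} Near a point without wheels, $J_\beta$ is the unit ideal. Near a point whose only wheel is a triangle with two arrows given by simple zeros, $J_\beta$ contains every function vanishing on the locus of that wheel.
\end{lemma}

\begin{proof}
(1) The commutator replaces one current $x_j^+(z_a)$ by $\vphi_j(y)-\psi_j(y)$ and sets $z_a=y$. Moving this factor to the right produces $\prod_{b>a}\rho_{ji_b}(y,z_b)/\rho_{i_bj}(z_b,y)$. Summing over $a$ gives the formula.

(2) By (1) and induction on the number of variables, the element commutes with all the $x^-_{j,r}$ on $V$. It also kills the highest weight vector.

(3) Each $Z_\sigma$ is a polynomial multiple of $\prod_{a<_\sigma b}\rho_{i_ai_b}$. Write $Q=\sum p_\sigma Z_\sigma$ and apply Sym.

(4) If there is no wheel, there is an order in which all arrows point backwards, and then $Z_\sigma$ is a local unit. In the second case, deleting one of the two simple arrows leaves no wheel. So $J_\beta$ locally contains the linear form of each of them, and these two forms cut out the locus.
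\end{proof}

The quadratic relation of \cite{DI} has symbol zero. So does the cubic relation there, once its denominators are cleared, by the definition of its coefficient $h_{ij}$. The same argument, with a lowest weight vector, applies to the $x_i^-$.

The \emph{width} of a Laurent polynomial in a variable is its largest exponent minus its smallest. Let $Q\neq0$ be symmetric in the variables of $\beta$. We call $Q$ \emph{reducible} in either of two cases:
\begin{itemize}
\item $\beta=\al_i$, $Q$ is a monomial, and $\pr{\al_i}{\al_l}\neq1$ for some $l$;
\item $Q$ has width less than $d_j(\beta)$ in a variable of colour $j$, and its leading coefficient in that variable is reducible for $\beta-\al_j$.
\end{itemize}
We call $(\beta,Q)$ a \emph{test} if $Q$ is reducible, lies in $J_\beta$, and has width at most $d_j(\beta)-2$ in every variable of colour $j$, for all $j$.

\begin{prop}\label{test}
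If $(\beta,Q)$ is a test and $\gamma$ is as in Lemma \ref{zero}, then $\pr\beta\gamma$ is not a positive power of $q_\gamma$.
\end{prop}

\begin{proof}
Multiply $Q$ by a symmetric monomial so that all exponents of the variables of colour $j$ lie in $[1,d_j(\beta)-1]$. The result $P$ is the symbol of some $u$. The function in Lemma \ref{symbol}(1) vanishes at $y=0$ and at $y=\infty$. By Lemma \ref{symbol}(2), the right side of \eqref{comm} has no constant term on $V$. So $u$ commutes with every $F_j$.

Suppose that $u=0$ on $V$. Take a variable $y$, of colour $j$, in which $P$ has width less than $d_j(\beta)$. On $V$, every power of $y$ in $u^0\vphi_j$ is larger than every power in $u^\infty\psi_j$, so both series vanish. Therefore an element whose symbol is the leading coefficient of $P$ in $y$ acts by zero. Repeating this, we reach a mode $x^+_{i,n}$ acting by zero, contrary to Lemma \ref{nonzero}. Now Lemma \ref{zero}(1) applies.
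\end{proof}

\noindent{\bf Proof of necessity in Theorem \ref{main}.}
We will use the following properties of the diagrams of the $g^b$, which are read off from the list.

\begin{itemize}
\item[(L1)] A generic edge and its two ends have labels $(q,q^{-m},q^m)$ with $m\le3$, or $(q,q^{-1},-1)$, $(q,q^{-1},\omega)$, $(-1,q,-1)$, $(q,q^{-2},-1)$. Every edge at a generic vertex is generic.
\item[(L2)] A nongeneric vertex has label $-1$, except for vertex 1 of row 13 and possibly one end of row 11. Two nongeneric vertices which are not adjacent both have label $-1$.
\item[(L3)] A nongeneric edge outside a triangle is, after renumbering, the edge $23$ of a subdiagram as in row 11. There $\gamma_0=\al_1+2\al_2+\al_3$ is a generic root, with $\pr{\al_2}{\gamma_0}=q_{\gamma_0}$ and $\pr{\al_3}{\gamma_0}=1$.
\item[(L4)] There is at most one cycle, and it is a triangle whose edge labels have product $1$. Its vertices can be named $i,l,j$ so that $q_{ii}=q_{ll}=-1$ and the edges $il$, $lj$ are generic.
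\item[(L5)] A generic vertex $i$ all of whose edges have label $q_{ii}^{-2}$ is the last vertex of series B or vertex 3 of row 4.
\end{itemize}

Each unwanted case will be excluded by a test and a root $\gamma$ contradicting Proposition \ref{test}. When $Q$ is not mentioned, $Q=1$ and there are no wheels. Reducibility is seen by removing the variables in the order in which $\beta$ is written.

\smallskip
\noindent\emph{Step 1. If $i\neq j$ and $\tq_{ij}=1$, then $g_{ij}$ is constant.}
Otherwise $d_{ij}\ge2$. If $i$ is generic, take $\beta=\al_j+\al_i$ and $\gamma=\al_i$, for which $\pr\beta\gamma=q_{ii}^2$. If neither vertex is generic, both labels are $\pm1$: this is clear under (a), and under (b) it follows from Lemma \ref{zero}(2) and (L2). Then Lemma \ref{degenerate} applies.

Under (a), Step 1 shows that the diagram is connected, and all its edges are generic. If $|I|=1$, its vertex is generic by Lemma \ref{degenerate}. So (a) implies (b). From now on the diagram is that of some $g^b$.

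\smallskip
\noindent\emph{Step 2. An edge $ij$ which is generic, or lies outside a triangle, has $d_{ij}=1$.}
Otherwise $\beta=\al_i+\al_j$ is a test. In the first three cases of (L1), one end, say $i$, is generic with $\tq_{ij}=q_{ii}^{-1}$, and then $\pr\beta{\al_i}=q_{ii}$. In the last two cases $\beta$ is itself a generic root, and $\pr\beta\beta=q_\beta^2$. For a nongeneric edge take $\gamma=\gamma_0$ from (L3).

\smallskip
\noindent\emph{Step 3. In a triangle, $d_{ij}=1$, and the product of the zeros of $g_{il},g_{lj},g_{ji}$ is $1$.}
We use the names in (L4). By Step 2, $d_{il}=d_{lj}=1$. Let $\beta=\al_i+\al_l+\al_j$ and $k=d_{ij}\geq1$. There is at most one wheel locus in each orientation. One of them occurs if $g_{ij}$ has a zero at a certain point, and the other if it has a pole at a certain point. The ratio of these two points is $(\tq_{il}\tq_{lj})^{-1}=\tq_{ij}$.

Let $c\le2$ be the number of loci which occur, and let $Q$ be the product of $c$ linear forms in $z_i,z_j$ vanishing on them. By Lemma \ref{symbol}(4), $Q\in J_\beta$. We have $d_l(\beta)=2$ and $d_i(\beta)=d_j(\beta)=k+1$, so $(\beta,Q)$ is a test if $c<k$. The root $\gamma=\al_i+\al_l$ has $q_\gamma=\tq_{il}$ and $\pr\beta\gamma=\tq_{il}^2\tq_{ij}\tq_{lj}=q_\gamma$. Therefore $c\ge k$.

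If $k=c=2$, the remaining zero and the remaining pole of $g_{ij}$ have ratio $1$, which is absurd. So $k=1$. Then one wheel implies the other, and the claim follows.

\smallskip
It remains to find the $g_{ii}$. By Lemma \ref{degenerate} we may assume $q_{ii}\neq\pm1$. Write
\[
g_{ii}(z)=-\prod_{s=1}^\kappa\frac{z-a_s}{1-a_sz},\qquad a_s\neq-1,\quad a_sa_t\ne1\ (s\neq t).
\]
One $a_s$ equals $1$ exactly when $g_{ii}(1)=1$, and it gives no arrows. Then $d_{ii}=\kappa-1$ and $q_{ii}=(-1)^{\kappa+1}\prod a_s$. The case $\kappa=1$ is \eqref{std}.

\smallskip
\noindent\emph{Step 4. At a generic vertex, $g_{ii}$ is \eqref{std} or \eqref{star}.}
Take $\gamma=\al_i$. If $\kappa\ge3$, then $2\al_i$ is a test. So let $\kappa=2$. Then $3\al_i$ is a test unless it has a wheel. Up to exchanging $a_1$ and $a_2$, a wheel requires $a_1a_2^2=1$, or that $a_1$ be a primitive cube root of unity. In the first case $(a_1,a_2)=(q_{ii}^2,-q_{ii}^{-1})$, which is \eqref{star}.

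In the second case $a_2$ is generic. Take $\beta=4\al_i$, and let $Q$ be the second elementary symmetric polynomial. Every wheel is a triple $(t,a_1t,a_1^2t)$, on which $Q$ vanishes whatever the fourth variable is. Lemma \ref{symbol}(4) applies except where the fourth variable coincides with one of the three. At such a point, rescale the variables by cube roots of unity, so that the arrows are
\[
z_1\to z_2,\quad z_4\to z_2,\quad z_2\to z_3,\quad z_3\to z_1,\quad z_3\to z_4,
\]
each meaning equality. Deleting the third arrow, or the first two, leaves no wheel. So $J_\beta$ locally contains $z_2-z_3$ and $(z_1-z_2)(z_4-z_2)$. These generate the ideal of the union of the two wheel loci, so $Q\in J_\beta$.

The polynomial $Q$ has width $1=d_i(\beta)-2$. Its successive leading coefficients have widths $1<2$ and $0<1$. So $(\beta,Q)$ is a test, a contradiction.

\smallskip
\noindent\emph{Step 5. The function \eqref{star} occurs only at the vertices in {\rm(L5)}, and in row 4 it must occur.}
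Let $g_{ii}$ be \eqref{star}, and suppose that a neighbour $j$ has $\tq_{ij}\neq q_{ii}^{-2}$. By (L1), $\tq_{ij}$ is $q_{ii}^{-1}$ or $q_{ii}^{-3}$. A wheel in $\beta=\al_j+2\al_i$ would need $a_s\tq_{ij}=1$, which fails. So $\beta$ is a test, and $\pr\beta{\al_i}=q_{ii}^4\tq_{ij}$ is a positive power of $q_{ii}$.

In row 4 put $q=e^{2\hbar}$, so that $\tq_{12}=q^{-3}$, $\tq_{23}=q^2$ and $q_{33}=-q^{-1}$. Suppose that $g_{33}$ is \eqref{std}, and take
\[
\beta=\al_1+\al_2+\al_3+\al_2+\al_3 .
\]
Then $d_j(\beta)=2$ for all $j$. Along any possible wheel the product of the zeros is one of $q^2,-q,q^4$, multiplied by $1$ or $q^{-3}$, or is $q^{-3}$. None of these is $1$, so $\beta$ is a test. The root $\gamma=\al_2+\al_3$ has $q_\gamma=q$ and $\pr\beta\gamma=q^4q^{-3}=q$.

\smallskip
\noindent\emph{Step 6. At the two exceptional vertices in {\rm(L2)}, $\kappa=1$.}
In row 13 put $q=q_{22}$. The root $\gamma=2\al_1+\al_2$ has $q_\gamma=\omega q^{-1}=\pr{\al_1}\gamma$. If $\kappa\ge3$, then $2\al_1$ is a test. If $\kappa=2$ and no $a_s$ equals $q$, then $\al_2+2\al_1=\gamma$ is a test. Otherwise $(a_1,a_2)=(q,-\omega q^{-1})$, and $3\al_1$ is a test. Each case is a contradiction.

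In row 11 let the exceptional end be vertex 3, with label $r$, and suppose $\kappa\geq2$. Take $\beta=\al_2+2\al_3$ and $\gamma=\gamma_0$. Then $d_2(\beta)=2$, $d_3(\beta)=\kappa$ and $\pr\beta\gamma=q_\gamma$. There is a wheel only if some $a_s=r$. If there is none, $\beta$ is a test. If $a_1=r$, the formula for $q_{33}$ would give $a_2=-1$ for $\kappa=2$ and $a_2a_3=1$ for $\kappa=3$, so $\kappa\ge4$. Then $Q=(w-rw')(w'-rw)$, in the two variables of colour 3, gives a test by Lemma \ref{symbol}(4).

\smallskip
We now choose $b$ so that $g^b$ has the same diagram and the same diagonal entries as $g$. In series B this only involves the choice of a star and of the sign of $e^\hbar$. On each edge, $g_{ij}$ has one zero and one pole, with ratio $\tq_{ij}$. Rescaling the spectral parameters moves the zeros on a spanning tree to those of $g^b$. By Step 3 this also matches the remaining edge of a triangle, since the $b_{ij}$ around a triangle sum to zero. A twist matches the constant factors. So $g$ is equivalent to $g^b$. \qed

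\begin{ex}\label{modules}
We prove sufficiency by constructing a module for each $g=g^b$. For $G_2,F_4,E_6,E_7,E_8$, the quantum loop algebra is a quotient of $U(g)$, and the modules are given in \cite{CP}.

A \emph{letter} is a pair $k=(i,t)\in I\times\nc^\times$. For $l=(j,t')$ put $\gamma_{lk}=g_{ji}(t'/t)$. The letters $k,l$ are \emph{linked} if they are equal or if $\gamma_{lk}\in\{0,\infty\}$. A finite word is partially ordered by declaring each of its letters smaller than every later letter linked to it, and taking the transitive closure. An \emph{ideal} is a subset of the word which is closed downwards.

Let $\Psi=(\Psi_j(z))$ be rational functions, finite and nonzero at $0$ and $\infty$, and not all constant. For an ideal $X$ put
\[
m_X=\Big(\Psi_j(z)\prod_{(i,t)\in X}g_{ji}(z/t)^{-1}\Big)_{j\in I}.
\]
A pole of its $j$-th component at $t$ is regarded as the letter $(j,t)$.

\begin{lemma}\label{thin}
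Suppose that, for every ideal $X$, all poles of $m_X$ are simple. Suppose also that each pole is either a maximal letter of $X$ or a minimal letter of its complement, but not both. Then $U(g)$ has a module with a basis $|X\rangle$ indexed by the ideals, and $g$ is of finite type.
\end{lemma}

\begin{proof}
Let $\vphi_i$ and $\psi_i$ act on $|X\rangle$ by the two expansions of the $i$-th component of $m_X$. Their difference is $\sum r(X,k)\delta(z/t)$, summed over the poles $k=(i,t)$. Since $g_{ii}(1)=-1$, we have $r(X+k,k)=-r(X,k)$.

Fix a total order on all letters. Let $c(X,k)$ be the product of the $\gamma_{lk}$ over those $l\in X$ which precede $k$ in this order and are not linked to it. Define
\begin{align*}
x_i^-(z)|X\rangle&=\sum_k\delta(z/t)\,c(X,k)\,|X+k\rangle,\\
x_i^+(z)|X\rangle&=\sum_k\delta(z/t)\,\frac{r(X-k,k)}{c(X-k,k)}\,|X-k\rangle,
\end{align*}
where the sums run over the poles $k=(i,t)$ of $m_X$ which can be added and removed, respectively. The relations with $\vphi$ and $\psi$ are clear. The diagonal part of $[x_i^+,x_i^-]$ is correct because each pole is counted exactly once.

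An off-diagonal term takes $|Y+l\rangle$ to $|Y+k\rangle$ with $k\neq l$. The letters $k,l$ are then incomparable, hence not linked. So $Y$ and $Y+k+l$ are both ideals, and the term occurs in both orders. The two coefficients agree because
\[
r(Y+k,l)=\gamma_{lk}^{-1}r(Y,l),\qquad c(Y+l,k)\,c(Y,l)=\gamma_{lk}\,c(Y+k,l)\,c(Y,k).
\]
Finally, $|\emptyset\rangle$ is a highest weight vector on which some $\vphi_i-\psi_i$ is nonzero. The module it generates therefore has a simple quotient of dimension greater than one.
\end{proof}

Write $i_a$ for the letter $(i,e^{-a})$, with $a$ in the same units as $b$. We record $\Psi$ and $m_X$ by their divisors, counting poles positively. Adding the letter $i_a$ changes the divisor by
\begin{equation}\label{rule}
\sum_j\big(j_{a-b_{ij}}-j_{a+b_{ij}}\big).
\end{equation}
At a starred vertex the term $j=i$ is replaced by two such terms, with $2b_{ii}$ and $-b_{ii}$ in place of $b_{ii}$.

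The \emph{mirror image} of a word about $c$ is the reversed word with each $i_a$ replaced by $i_{2c-a}$. This substitution changes the sign of \eqref{rule}. In the mirrored words below, the divisor of the whole word is the mirror image of $\Psi$. So the divisor of any ideal is the mirror image of the divisor of its mirrored complement, and it suffices to check the ideals with at most half of the letters.

\smallskip
\noindent{\bf Case I.} The classical series.
Put $a_1=0$, $a_{i+1}=a_i+s_{i+1}$ and $\Psi=1_0-1_{-2s_1}$. Let $W_k$ be the word $1_{a_1}2_{a_2}\cdots k_{a_k}$. Before the end of the diagram is reached, \eqref{rule} telescopes, and the divisor after $W_i$ is
\[
i_{a_i}-i_{a_i+2s_{i+1}}+(i+1)_{a_{i+1}}-(i+1)_{a_{i+1}-2s_{i+1}} .
\]
Its poles are the last letter and the next one. Put $s=s_N$.

In series A take $W_{N-1}$.

In series B take $W_N$ followed by its mirror image about $a-s/2$, where $a=a_N$; in the starred case mirror about $a+s/2$. The middle divisor is $N_a+N_{a-s}-N_{a+s}-N_{a-2s}$, or $N_a+N_{a+s}-N_{a-s}-N_{a+2s}$ in the starred case.

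In series C put $c=a_{N-1}+2s$. Take $W_{N-1}$, then $N_c$, then the mirror image of $W_{N-1}$ about $c$. The divisor before $N_c$ is $(N-1)_{c-2s}-(N-1)_c+N_c-N_{c-4s}$, and the divisor after it is the mirror image.

In series D put $c=a_{N-1}$. Take $W_{N-2}$, then the unlinked letters $(N-1)_c$ and $N_c$, then the mirror image of $W_{N-2}$ about $c$. After $(N-1)_c$ alone the divisor is $(N-1)_c-(N-1)_{c+2s}+N_c-N_{c-2s}$, and after $N_c$ alone the two colours are exchanged. After both, it is the mirror image of the divisor before them.

In each series the hypothesis of Lemma \ref{thin} holds.

\smallskip
\noindent{\bf Case II.} The sixteen rows.
Take the word $W$ below, followed by its mirror image about $0$. The last column is the number of ideals.
{\small
\[
\begin{array}{r|l|l|c}
&\Psi&W&\dim\\ \hline
1&1_{-7}-1_1&1_{-7}\,2_{-6}\,3_{-3}\,2_0\,2_{-2}\,1_{-5}\,2_{-4}\,3_{-1}&32\\
2&1_1-1_{-7}+2_{-6}-2_0&1_1\,2_{-6}\,3_{-3}\,2_0\,1_{-1}\,2_{-2}\,1_{-3}\,2_{-4}\,3_{-1}&32\\
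3&2_0-2_{-6}&2_0\,1_1\,3_{-3}\,1_{-1}\,2_2\,1_{-3}\,3_1&32\\
4&1_0-1_{-6}&1_0\,2_3\,3_1\,2_{-1}\,3_{-1}\,1_2\,2_5\,3_3&32\\ \hline
5&1_{-6}-1_0&1_{-6}\,2_{-5}\,1_{-4}\,3_{-3}\,2_{-1}\,4_{-1}\,2_{-3}\,3_1&41\\
6&1_0-1_{-6}+2_{-5}-2_{-1}&1_0\,2_{-5}\,3_{-3}\,2_{-1}\,1_{-2}\,2_{-3}\,4_{-1}\,3_1&41\\
7&2_{-1}-2_{-5}&2_{-1}\,1_0\,3_{-3}\,2_1\,1_{-2}\,4_{-1}\,3_1&41\\
8&2_{-1}-2_{-5}&2_{-1}\,3_1\,1_0\,3_{-1}\,4_{-1}\,1_{-2}\,2_1\,3_3&41\\
9&1_{-1}-1_{-5}&1_{-1}\,2_1\,3_3\,4_0\,3_{-3}\,2_{-1}\,3_1\,1_1\,2_3\,4_{-2}\,3_{-5}&41\\
10&1_{-1}-1_{-5}&1_{-1}\,2_1\,2_{-1}\,3_2\,1_1\,2_3\,4_{-1}\,3_{-4}&41\\ \hline
11&2_\nu-2_{-\nu}&2_\nu\,1_{-\mu}\,2_{\la-\mu}\,3_\la&18\\
12&1_{-\la}-1_\la+2_{-\mu}-2_\mu+3_{-\nu}-3_\nu&1_{-\la}\,2_{-\mu}\,3_{-\nu}&18\\ \hline
13&1_{-\la-\tau}-1_{\la+\tau}&1_{-\la-\tau}\,1_{\tau-\la}\,2_\tau&11\\ \hline
14&4_{2\nu-\la}-4_\la&4_{2\nu-\la}\,3_{\nu-2\la}\,2_{\nu-\la}\,3_\nu\,1_\nu\,2_{-\mu}\,3_{\la-\mu}\,4_\la&35\\
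15&4_{2\nu-\la}-4_\la&4_{2\nu-\la}\,2_{\nu-\la}\,3_{-\nu}\,4_{-\la}\,1_\nu\,2_{-\mu}&35\\
16&2_{\nu-\la}-2_{-\mu}+3_\la-3_{\mu-\nu}&2_{\nu-\la}\,3_\la\,1_\nu\,2_{-\mu}\,3_{\nu-\mu}\,4_\nu&35
\end{array}
\]}%
Subscripts are read modulo $3\tau$ in row 13 and modulo $4\nu$ in rows 14--16. In rows 11 and 12 we first take $e^\la$ and $e^\mu$ multiplicatively independent.

The hypothesis of Lemma \ref{thin} is now a finite check with the rule \eqref{rule}. We write it out for $\mathfrak{br}(2)$. Number the six letters in order, and let $n_k\in\{0,1\}$ indicate whether the $k$-th lies in $X$. The partial order consists of the two chains $1<2<3<6$ and $1<4<5<6$. The orders of pole of $m_X$ at the six letters are
\[
1-n_2-n_4,\quad n_1-n_3,\quad n_2-n_6,\quad n_1-n_5,\quad n_4-n_6,\quad n_3+n_5-1 .
\]
Each is at most $1$, with equality exactly when the letter can be added or removed. The only other letters affected are $1_{-\la}$, $1_\la$, $2_{-2\la-\tau}$, $2_{\tau-2\la}$, $2_{2\la+\tau}$, $2_{2\la-\tau}$. The orders there are
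\[
n_2-n_1,\quad n_6-n_5,\quad n_4-n_1,\quad n_3-n_2,\quad n_6-n_3,\quad n_5-n_4,
\]
and none of these is positive.

The other rows are checked in the same way, and their ideals have a uniform shape. After an initial segment there are $2|I|$ middle letters, followed by the mirror image of that segment. Outside rows 3, 7, 8, 12 and 15, the middle letters form two unlinked chains, of colours $1,\dots,|I|$ and $|I|,\dots,1$, along which \eqref{rule} telescopes. In those five rows they span $18$ ideals in rank three and $29$ in rank four. The ideals not containing the whole initial segment number $8$ in rows 1, 2, 4--6, 9 and 10, and $7,6,6,1,0,5,3,5$ in rows $3,7,8,11,12,14,15,16$.

It remains to specialize rows 11 and 12. The dimension in degree $-\beta$ of the simple module with highest weight $\Psi$ is the rank of a matrix. Its entries are the coefficients of the highest weight vector $v$ in the vectors $x^+\cdots x^+x^-\cdots x^-v$, where the product of the $x^-$ has degree $-\beta$. By the defining relations, these entries are Laurent polynomials in $e^\la$ and $e^\mu$. When $\beta$ has height greater than $8$, they vanish for multiplicatively independent parameters, hence identically. As $\Psi$ remains nonconstant, $g^b$ is of finite type for all allowed parameters. This completes the proof of Theorem \ref{main}. \qed
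\end{ex}

The theorem does not cover structure functions which satisfy neither (a) nor (b), in particular those whose zeros are all roots of unity. There Heckenberger's list is much longer, and we do not know which of its members admit an affinization of finite type. We have also not treated nonzero central charge or the elliptic functions of \cite{DI}. For the two new families, the next problems are to classify the finite dimensional simple modules and to find a coproduct of Drinfeld--Jimbo type. With such a coproduct, the modules of dimensions $11$ and $35$ should give new trigonometric solutions of the Yang--Baxter equation.

\end{document}
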